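# Polynomial Pickands functions in arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guillotte and Perron characterized the polynomial Pickands functions of bivariate extreme value copulas and parameterized them by an intersection of two ellipsoids. We solve the characterization problem in every dimension $d$. The polynomial Pickands functions of degree at most $m+d$ are in explicit affine bijection with the nonnegative polynomials of degree at most $m$ on the simplex that satisfy $d$ linear inequalities. Below degree $d$, only independence occurs. A quadratic parameterization by ellipsoids exists if and only if $d=2$, or $m\le1$, or $m=2$ and $d\le4$. For $d\ge3$, the worst-case error in approximating a Pickands function by a polynomial Pickands function of degree $n$ is of exact order $n^{-2/3}$. A submodel parameterized by $d$ ellipsoids attains this order, while the natural polytopal submodel has exact order $n^{-1/3}$.

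## 1. Introduction

Fix $d\ge2$, write $|x|=x_1+\dots+x_d$, and let $\Delta=\{t\in[0,1]^d:|t|=1\}$, with vertices $e_1,\dots,e_d$. A *Pickands function* is a function of the form
$$
A(t)=\int_\Delta \max_i(t_iw_i)\,H(\mathrm dw),\qquad t\in\Delta, \tag{1.1}
$$
where the *spectral measure* $H$ is positive and satisfies $\int w_i\,H(\mathrm dw)=1$ for all $i$. We denote the set of Pickands functions by $\mathcal A$. For any function $A$ on $\Delta$, put $\ell_A(x)=|x|A(x/|x|)$. The $d$-variate extreme value copulas are then the functions $\exp\{-\ell_A(-\log u_1,\dots,-\log u_d)\}$ with $A\in\mathcal A$, see Beirlant *et al.* [1].

For $d=2$, membership in $\mathcal A$ amounts to convexity and the bounds $\max_it_i\le A(t)\le1$. Guillotte and Perron [7, Theorems 3.5 and 3.6] described the polynomials in $\mathcal A$ in this case through their second derivatives, and obtained an intersection of two ellipsoids as parameter space. They also showed that the Bernstein approximations of bivariate Pickands functions form a polytopal submodel. Bayesian inference with bivariate polynomial models was developed by Marcon *et al.* [11] and Padoan and Rizzelli [13].

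For $d\ge3$, convexity and the bounds no longer suffice. Ressel [15] characterized the functions $\ell_A$, $A\in\mathcal A$, by sign conditions on their mixed differences in every subset of the variables. That criterion does not say which polynomials qualify, or whether there are enough of them to approximate all of $\mathcal A$. Marcon *et al.* [12] use polynomials on the simplex, but impose only convexity and the bounds, and they point out that their estimate need not be a Pickands function. Hanson *et al.* [8] obtain valid models by making the spectral density polynomial, instead of $A$. A simple example shows the difficulty. For $d=3$ and $0<\psi\le1$, the natural extension of the mixed model,
$$
A(t)=1-\psi(t_1t_2+t_1t_3+t_2t_3), \tag{1.2}
$$
is convex and satisfies the bounds. We shall see that it is not a Pickands function, and that it becomes one when $\psi t_1t_2t_3$ is subtracted.

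Section 2 collects the facts that we need about the Bernstein basis. Section 3 contains the main result, Theorem 3.3, which characterizes polynomial Pickands functions for every dimension and degree. That section also determines exactly when a parameterization by ellipsoids is possible. Section 4 describes a polytopal submodel, and Section 5 gives matching upper and lower approximation bounds for all the models. Two technical proofs are deferred to the Appendix. The plan of passing from $A$ to a nonnegative polynomial $h$, and from there to ellipsoids and polytopes, comes from [7]. To our knowledge, Theorems 3.3, 3.5 and 5.1 are new for $d\ge3$.

## 2. Bernstein polynomials on the simplex

### 2.1. The basis

Let $\mathcal P_n$ be the space of restrictions to $\Delta$ of polynomials of degree at most $n$, with $\mathcal P_n=\{0\}$ for $n<0$. The degree of a nonzero polynomial on $\Delta$ is the least $n$ for which it lies in $\mathcal P_n$. Each member of $\mathcal P_n$ is the restriction of a unique form (homogeneous polynomial) of degree $n$.

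Under $\mathrm P_t$, let $X_1,X_2,\dots$ be independent with $\mathrm P_t(X_r=e_i)=t_i$, and put $S_r=X_1+\dots+X_r$. In multi-index notation, the Bernstein basis of $\mathcal P_n$ is
$$
b_k(t)=\frac{n!}{k!}\,t^k=\mathrm P_t(S_n=k),\qquad |k|=n.
$$
We write $c(k;P)$ for the coefficients of $P$ in this basis. Integrals over $\Delta$ are taken with respect to $\mathrm dy=\mathrm dy_1\cdots\mathrm dy_{d-1}$, and inequalities between vectors are componentwise.

The following consequences of classical inequalities will be used in Section 5. Put $\rho(t,t')=\{\sum_i(\sqrt{t_i}-\sqrt{t_i'})^2\}^{1/2}$.

**Lemma 2.1.** *Let $t,t'\in\Delta$.*

(i) *If $P\in\mathcal P_n$ and $0\le P\le1$, then $|P(t)-P(t')|\le(\pi n/2)\,\rho(t,t')$.*

(ii) *If $P(t)=\mathrm E_t\,\psi(X_1,\dots,X_n)$ with $0\le\psi\le1$, then $|P(t)-P(t')|\le\sqrt n\,\rho(t,t')$.*

*Proof.* (i) On a great circle of the unit sphere, $P(z_1^2,\dots,z_d^2)-1/2$ is a trigonometric polynomial of degree at most $2n$, bounded by $1/2$. By Bernstein's inequality [5, Chapter 4], its derivative is bounded by $n$. The arc from $\sqrt t$ to $\sqrt{t'}$ has length at most $\pi\rho/2$.

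(ii) Let $\beta=\sum_i\sqrt{t_it_i'}=1-\rho^2/2$. By the Cauchy–Schwarz inequality, the total variation distance between the two laws of $(X_1,\dots,X_n)$ is at most $(1-\beta^{2n})^{1/2}\le\sqrt n\,\rho$. ∎

### 2.2. Multinomial identities

For a vector $\alpha$ of $d$ positive integers, let $G_1,\dots,G_d$ be independent gamma variables with shapes $\alpha_i+1$ and unit scale. Define
$$
R_\alpha(x)=\mathrm E\max_i(x_i/G_i),\qquad x\in[0,\infty)^d,
$$
so that $R_\alpha(e_i)=1/\alpha_i$. Up to a rescaling of the coordinates, this is the negative scaled extremal Dirichlet function of Belzile and Nešlehová [2] with exponent one. Part (i) below is the counterpart of their Proposition 3, which treats exponents in $(0,1)$.

**Lemma 2.2.** *Let $n=|\alpha|$ and $t\in\Delta$.*

(i) *The restriction of $R_\alpha$ to $\Delta$ belongs to $\mathcal P_n$, and*
$$
R_\alpha(t)=1-\sum_{r=2}^n\frac{\mathrm P_t(S_r\le\alpha)}{r(r-1)}.
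$$

(ii) *There is an event $F_\alpha$, determined by $X_1,\dots,X_n$, such that $\partial_1R_\alpha(t)=\mathrm P_t(F_\alpha)/\alpha_1$.*

*Proof.* By continuity we may assume that all $t_i>0$. Mark the arrival times $T_1<T_2<\cdots$ of an independent unit Poisson process by $X_1,X_2,\dots$. The $d$ types of arrivals form independent Poisson processes with rates $t_i$. We may therefore take $G_i/t_i$ to be the time of arrival number $\alpha_i+1$ of type $i$.

(i) Let $\sigma=\max\{r:S_r\le\alpha\}\in\{1,\dots,n\}$. Then $\min_iG_i/t_i=T_{\sigma+1}$. Since $\mathrm E(1/T_{r+1})=1/r$, we get $R_\alpha(t)=\mathrm E_t(1/\sigma)$. Now use $1/\sigma=1-\sum_{r=2}^n\mathbb 1(r\le\sigma)/\{r(r-1)\}$.

(ii) By dominated convergence,
$$
\partial_1R_\alpha(t)=\mathrm E\{G_1^{-1}\mathbb 1(G_1/t_1<G_j/t_j\text{ for all }j\ne1)\}.
$$
The gamma density of shape $\alpha_1+1$, divided by its argument, is $1/\alpha_1$ times the gamma density of shape $\alpha_1$. The formula thus holds with $F_\alpha$ the event that type 1 occurs $\alpha_1$ times before any other type $j$ occurs $\alpha_j+1$ times. This event is decided after $n$ trials. ∎

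## 3. The characterization

### 3.1. An integral representation

Put $\Pi(y)=y_1\cdots y_d$ and $\Pi_i(y)=\prod_{j\ne i}y_j$. For a polynomial $h$, define
$$
L_h(x)=\int_\Delta\max_i\{x_i\Pi_i(y)\}\,h(y)\,\mathrm dy,\qquad M_i(h)=L_h(e_i)=\int_\Delta\Pi_i(y)h(y)\,\mathrm dy,
$$
and
$$
A_h(t)=\sum_{i=1}^d\{1-M_i(h)\}\,t_i+L_h(t),\qquad t\in\Delta. \tag{3.1}
$$
In the other direction, for a polynomial $A$, define
$$
\mathcal DA=(-1)^{d-1}\,\partial_1\cdots\partial_d\,\ell_A\big|_\Delta .
$$
For $d=2$, we have $\mathcal DA=t_1t_2A''$, and (3.1) is the representation in [7, Theorem 3.1]. The use of mixed derivatives to recover spectral densities goes back to Coles and Tawn [4].

By the *increment* of a function over a box we mean the result of differencing it once in each variable. For a smooth function, this is the integral of its derivative $\partial_1\cdots\partial_d$ over the box.

**Lemma 3.1.** *Let $A\in\mathcal P_n$, $n\ge1$.*

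(i) *We have $\mathcal DA\in\mathcal P_n$, and $\mathcal DA=0$ if and only if $A\in\mathcal P_1$.*

(ii) *If $\mathcal DA\ge0$ on $\Delta$, then $\mathcal DA=\Pi h$ for a nonnegative $h\in\mathcal P_{n-d}$.*

*Proof.* (i) Let $F$ be the form of degree $n$ extending $A$, and let $s=x_1+\dots+x_d$, so that $\ell_A=s^{1-n}F$. Write $(a)_r=a(a+1)\cdots(a+r-1)$ and $\partial_I=\prod_{i\in I}\partial_i$. Leibniz's rule gives
$$
(-1)^{d-1}s^{n+d-1}\partial_1\cdots\partial_d\ell_A=\sum_{I\subset\{1,\dots,d\}}(-1)^{\#I-1}(n-1)_{d-\#I}\;s^{\#I}\,\partial_IF. \tag{3.2}
$$
The right side is a form of degree $n$, so $\mathcal DA\in\mathcal P_n$.

If $A\in\mathcal P_1$, then $\ell_A$ is linear and $\mathcal DA=0$. Otherwise take $n=\deg A\ge2$, so that $s$ does not divide $F$. Modulo $s$, the right side of (3.2) equals $-(n-1)_dF$. It is therefore nonzero.

(ii) Put $g=\mathcal DA$. The function $\partial_1\ell_A$ is homogeneous of degree zero and continuous on $\Delta$, so it is bounded in modulus by some $K$. The increment of $\ell_A$ over $[\epsilon,1]\times[\epsilon,1/\epsilon]^{d-1}$ is a signed sum of $2^{d-1}$ differences in the first variable. Its modulus is thus at most $2^{d-1}K$. Let $\epsilon\downarrow0$ and substitute $z=ry$, $\mathrm dz=r^{d-1}\mathrm dr\,\mathrm dy$. Monotone convergence gives
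$$
2^{d-1}K\ge\int_{(0,1]\times(0,\infty)^{d-1}}|z|^{1-d}g(z/|z|)\,\mathrm dz=\int_\Delta\frac{g(y)}{y_1}\,\mathrm dy .
$$
Since $g$ is continuous and nonnegative, it must vanish on the facet $y_1=0$. The same holds for the other facets. The form of degree $n$ extending $g$ is then divisible by every $x_i$, hence by $\Pi$. The quotient is nonnegative on $\Delta$ by continuity. ∎

**Lemma 3.2.** *Let $h\in\mathcal P_m$, $m\ge0$, and put $n=m+d$ and $\mathbf 1=(1,\dots,1)$.*

(i) *We have $A_h\in\mathcal P_n$. More precisely,*
$$
L_h=\sum_{\alpha\ge\mathbf 1,\ |\alpha|=n}\gamma_\alpha R_\alpha,\qquad \gamma_\alpha=\frac{m!\,\Pi(\alpha)}{(m+2d-2)!}\;c(\alpha-\mathbf 1;h). \tag{3.3}
$$

(ii) *We have $\mathcal DA_h=\Pi h$.*

(iii) *For nonzero $x\ge0$,*
$$
\partial_i\ell_{A_h}(x)=1-M_i(h)+\int_\Delta\mathbb 1\Big(\frac{x_i}{y_i}>\max_{j\ne i}\frac{x_j}{y_j}\Big)\Pi_i(y)h(y)\,\mathrm dy. \tag{3.4}
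$$

*Proof.* (i) In the notation of Section 2.2, $G/|G|$ has density $(n+d-1)!\,y^\alpha/\alpha!$ and is independent of $|G|$. Also $\mathrm E(1/|G|)=1/(n+d-1)$. Therefore
$$
R_\alpha(x)=\frac{(n+d-2)!}{\alpha!}\int_\Delta\max_i\{x_i\Pi_i(y)\}\,y^{\alpha-\mathbf 1}\,\mathrm dy .
$$
This is (3.3) for $h=b_{\alpha-\mathbf 1}$. Linearity and Lemma 2.2(i) complete the argument.

(ii) The substitution $z=ry$ gives the absolutely convergent integral
$$
L_h(x)=\int_{(0,\infty)^d}\Big\{1-\prod_i\mathbb 1(z_i>x_i)\Big\}\,|z|^{1-d}(\Pi h)(z/|z|)\,\mathrm dz .
$$
As a function of $x$, the expression in braces has increment $(-1)^{d-1}\mathbb 1\{z\in(a,b]\}$ over a box $(a,b]$. Divide by the volume and shrink the box to an interior point of $\Delta$.

(iii) Differentiate under the integral sign. This is allowed because the integrand is uniformly Lipschitz in $x$, and $x_i/y_i=\max_{j\ne i}x_j/y_j$ only on a null set of $y$. ∎

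By (3.3), we have $M_i(h)=\sum_\alpha\gamma_\alpha/\alpha_i$. The Bernstein coefficients of $A_h$ are therefore explicit in terms of multivariate hypergeometric probabilities: for $|k|=n$,
$$
c(k;A_h)=1-\sum_\alpha\gamma_\alpha\Big\{\sum_{i=1}^d\frac{k_i}{n\alpha_i}-1+\sum_{r=2}^n\frac{\mathrm P(S_r\le\alpha\mid S_n=k)}{r(r-1)}\Big\}. \tag{3.5}
$$

### 3.2. The space of polynomial Pickands functions

As in [7], we call $\mathcal A_n=\mathcal A\cap\mathcal P_n$ the *full model*. Let $\mathcal K_m$ be the cone of nonnegative members of $\mathcal P_m$, and put
$$
\mathcal H_m=\{h\in\mathcal K_m:\ M_i(h)\le1,\ i=1,\dots,d\}.
$$

**Theorem 3.3 (Characterization).** *Let $d\ge2$, $n\ge1$ and $A\in\mathcal P_n$. The following are equivalent.*

(a) *$A$ is a Pickands function.*

(b) *$\mathcal DA\ge0$ on $\Delta$, and $A$ satisfies the vertex conditions $A(e_i)=1$ and $\partial_i\ell_A(e_j)\ge0$ for all $i\ne j$.*

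(c) *$A=A_h$ for some $h\in\mathcal H_{n-d}$.*

*The map $h\mapsto A_h$ is an affine bijection from $\mathcal H_{n-d}$ onto $\mathcal A_n$, with inverse $A\mapsto\mathcal DA/\Pi$. The spectral measure of $A_h$ is*
$$
H=\sum_i\{1-M_i(h)\}\,\delta_{e_i}+\mathring H, \tag{3.6}
$$
*where $\mathring H$ is the image of the measure $\sum_j\Pi_j(y)\,h(y)\,\mathrm dy$ on the open simplex under the map $w_i=\Pi_i(y)/\sum_j\Pi_j(y)$.*

*Proof.* (a)⇒(b). By (1.1), $A(e_i)=1$ and $\ell_A$ is nondecreasing in each variable. Moreover,
$$
\ell_A(x)=\int_\Delta\int_0^\infty\Big\{1-\prod_i\mathbb 1(x_iw_i\le r)\Big\}\,\mathrm dr\,H(\mathrm dw).
$$
Each indicator is nonincreasing in $x_i$. Hence $(-1)^{d-1}$ times any increment of $\ell_A$ is nonnegative, and $\mathcal DA\ge0$.

(b)⇒(c). By Lemma 3.1(ii), $\mathcal DA=\Pi h$ with $h\in\mathcal K_{n-d}$. By Lemma 3.2, $A-A_h$ is a polynomial annihilated by $\mathcal D$, so it is affine by Lemma 3.1(i). It vanishes at the vertices, and therefore $A=A_h$. Finally, (3.4) gives $1-M_i(h)=\partial_i\ell_A(e_j)\ge0$ for $j\ne i$.

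(c)⇒(a). The measure (3.6) is positive, and inserting it in (1.1) gives (3.1). Its moments are $\int w_i\,H(\mathrm dw)=A_h(e_i)=1$.

Injectivity and the formula for the inverse follow from Lemma 3.2(ii). ∎

Thus, for polynomials, the sign of the single highest mixed derivative and the vertex conditions imply all the other conditions of [15]. Formulas (3.5) and (3.2) compute the bijection in both directions.

Some consequences have no bivariate counterpart. To state them, consider the Pickands function
$$
A^*(t)=(t_1\vee t_2)+t_3+\dots+t_d. \tag{3.7}
$$

**Corollary 3.4.**

(i) *For $n<d$, we have $\mathcal A_n=\{1\}$. For $n\ge d$, the convex set $\mathcal A_n$ has dimension $\binom{n-1}{d-1}$.*

(ii) *A polynomial Pickands function that equals 1 at a point other than a vertex is identically 1.*

(iii) *For $d\ge3$ and every $n\ge2$, the Bernstein approximation $\sum_{|k|=n}A^*(k/n)b_k$ is not a Pickands function.*

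*Proof.* (i) For $m<0$, we have $\mathcal H_m=\{0\}$. For $m\ge0$, small positive constants are interior points of $\mathcal H_m$ in $\mathcal P_m$, whose dimension is $\binom{m+d-1}{d-1}$.

(ii) We have $1-A_h(t)=\int\{\sum_it_i\Pi_i(y)-\max_it_i\Pi_i(y)\}h(y)\,\mathrm dy$. If $t$ is not a vertex, the expression in braces is positive on the open simplex.

(iii) This polynomial equals 1 on the edge joining $e_1$ and $e_3$. Its coefficient at $k=(1,n-1,0,\dots,0)$ is less than 1, so (ii) applies. ∎

**Example ($\mathcal A_d$).** Take $h$ constant, and let $\mathsf e_r$ be the elementary symmetric polynomial of degree $r$. Since $\mathrm P_t(S_r\le\mathbf 1)=r!\,\mathsf e_r(t)$, the members of $\mathcal A_d$ are exactly
$$
A(t)=1-\psi\sum_{r=2}^d(r-2)!\,\mathsf e_r(t),\qquad0\le\psi\le1 .
$$
For $d=2$ this is the symmetric mixed model. For $d=3$ it proves both claims made about (1.2).

### 3.3. Parameterization by ellipsoids

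We say that a model has an *ellipsoidal parameterization* if it equals $\{1-\theta^\top U\theta:\theta\in\Theta\}$. Here $U$ is a symmetric $q\times q$ matrix of polynomials, $\Theta\subset\mathbb R^q$ is a finite intersection of solid ellipsoids centred at the origin, and $q$ is arbitrary. The parameterization in [7] is of this kind.

Let $\mathcal K_m^{L}\subset\mathcal K_m$ be the convex cone of polynomials
$$
h(y)=\sum_{J\subset\{1,\dots,d\}}\Big(\prod_{j\in J}y_j\Big)\sum_rP_{J,r}(y)^2,\qquad P_{J,r}\in\mathcal P_{\lfloor(m-\#J)/2\rfloor}. \tag{3.8}
$$
We call $\mathcal A^L_{m+d}=\{A_h:h\in\mathcal K_m^L\cap\mathcal H_m\}$ the *Lukács submodel*.

**Theorem 3.5 (Parameterization).** *Let $m\ge0$. The model $\mathcal A^L_{m+d}$ has an ellipsoidal parameterization with $d$ ellipsoids. Moreover, the following are equivalent.*

(a) *$\mathcal A_{m+d}=\mathcal A^L_{m+d}$.*

(b) *$\mathcal A_{m+d}$ has an ellipsoidal parameterization.*

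(c) *Either $d=2$, or $m\le1$, or $m=2$ and $d\le4$.*

The negative part rests on the next lemma, which is proved in the Appendix. Its case $d\ge5$ also follows from the stronger theorem of Bodirsky *et al.* [3] that the cone of copositive matrices of size at least five is not a spectrahedral shadow.

**Lemma 3.6.** *If $d\ge3$ and $m\ge3$, or if $d\ge5$ and $m\ge2$, then no homogeneous quadratic map $\mathbb R^q\to\mathcal P_m$ has image $\mathcal K_m$.*

*Proof of Theorem 3.5.* By diagonalizing Gram matrices, we may take the number of squares attached to $J$ in (3.8) to be $\dim\mathcal P_{\lfloor(m-\#J)/2\rfloor}$. Let $\theta$ list the coefficients of all the $P_{J,r}$, and let $h_\theta$ be the resulting polynomial. Then $1-A_{h_\theta}$ is quadratic in $\theta$. Since $h_\theta\ge0$, and $h_\theta=0$ only for $\theta=0$, each $M_i(h_\theta)$ is a positive definite quadratic form. The constraints $M_i(h_\theta)\le1$ thus define $d$ ellipsoids. This proves the first assertion, and also (a)⇒(b).

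(b)⇒(c). By Theorem 3.3, the quadratic map $\theta\mapsto-\theta^\top(\mathcal DU)\theta$ sends $\Theta$ onto $\Pi\mathcal H_m$. The set $\Theta$ is a neighbourhood of the origin, and every member of $\mathcal K_m$ has a positive multiple in $\mathcal H_m$. By homogeneity, the map sends $\mathbb R^q$ onto $\Pi\mathcal K_m$. Divide by $\Pi$ and apply Lemma 3.6.

(c)⇒(a). We check that $\mathcal K_m=\mathcal K_m^L$. For $d=2$, Lukács' theorem writes a nonnegative polynomial as $P^2+y_1y_2Q^2$ or $y_1P^2+y_2Q^2$, with each term of degree at most $m$, see [7, Section 3.2]. The case $m=0$ is trivial, and for $m=1$ we have $h=\sum_ih(e_i)y_i$. For $m=2$, use the theorem of Diananda [6]: a quadratic form in at most four variables that is nonnegative on the orthant is the sum of a positive semidefinite form and a form with nonnegative coefficients. ∎

## 4. The polytopal submodel

By Corollary 3.4(iii), Bernstein approximations of Pickands functions do not form a submodel when $d\ge3$. We can still require nonnegative coefficients for $h$. Let
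$$
\mathcal K_m^+=\{h\in\mathcal P_m:c(k;h)\ge0\text{ for all }|k|=m\},\qquad\mathcal A^+_{m+d}=\{A_h:h\in\mathcal K_m^+\cap\mathcal H_m\}.
$$
For $d=2$, the set $\mathcal A_n^+$ consists exactly of the Bernstein approximations of order $n$ of Pickands functions [7, Theorem 4.3].

**Proposition 4.1.** *For $n\ge d$, the members of $\mathcal A_n^+$ are the functions*
$$
A(t)=\sum_i\Big(1-\sum_\alpha\frac{\gamma_\alpha}{\alpha_i}\Big)t_i+\sum_\alpha\gamma_\alpha R_\alpha(t), \tag{4.1}
$$
*where $\alpha\ge\mathbf 1$, $|\alpha|=n$, and $\gamma$ ranges over the polytope defined by $\gamma_\alpha\ge0$ and $\sum_\alpha\gamma_\alpha/\alpha_i\le1$ for $i=1,\dots,d$. The parameter $\gamma$ is determined by $A$. Moreover, $\mathcal A_n^+\subset\mathcal A_{n+1}^+$ and $\mathcal A_n^+\subset\mathcal A_n^L\subset\mathcal A_n$.*

*Proof.* The first two assertions follow from (3.3) and Theorem 3.3. Multiplication by $y_1+\dots+y_d$ shows that $\mathcal K_m^+\subset\mathcal K_{m+1}^+$. Every monomial of degree $m$ has the form (3.8). ∎

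**Remark.** If $h\in\mathcal H_m$ is strictly positive on $\Delta$, then $A_h\in\mathcal A_n^+$ for all large $n$, by Pólya's theorem [14]. If $h\ne0$ has a zero in the open simplex, then $A_h$ lies in no $\mathcal A_n^+$, because every basis polynomial is positive there.

## 5. On the quality of the polynomial approximations

Let $\|\cdot\|$ be the supremum norm on $\Delta$. For a model $\mathcal B$, put
$$
\varepsilon(\mathcal B)=\sup_{A\in\mathcal A}\ \inf_{B\in\mathcal B}\|A-B\|.
$$
From now on, $C$ denotes a constant depending only on $d$, which may change between occurrences. The constants implicit in $\asymp$ also depend only on $d$.

**Theorem 5.1 (Approximation).** *For $n\ge d$,*
$$
\varepsilon(\mathcal A_n)\asymp\varepsilon(\mathcal A_n^L)\asymp\begin{cases}n^{-1},&d=2,\\ n^{-2/3},&d\ge3,\end{cases}
\qquad\quad
\varepsilon(\mathcal A_n^+)\asymp\begin{cases}n^{-1/2},&d=2,\\ n^{-1/3},&d\ge3.\end{cases}
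$$
*In particular, polynomial Pickands functions are dense in $\mathcal A$ in every dimension.*

The bivariate orders are included for comparison. The order $n^{-1/2}$ comes from [7, Theorem 5.1], and $n^{-1}$ is the classical order for convex approximation of convex Lipschitz functions, see Leviatan [10].

### 5.1. Lower bounds

The single function $A^*$ of (3.7) gives all the lower bounds. The idea is that $\partial_1\ell_B$ must change quickly across $t_1=t_2$ whenever $B$ is close to $A^*$. For $d\ge3$, monotonicity forces this change to persist near the vertex $e_3$, where it takes place over a much shorter distance.

**Proposition 5.2.** *Let $n\ge d$ and $B\in\mathcal A_n$. Put $\Lambda=\sqrt n$ if $B\in\mathcal A_n^+$, and $\Lambda=\pi n/2$ otherwise. Then*
$$
\|B-A^*\|\ge\begin{cases}\Lambda^{-1}/60,&d=2,\\ \Lambda^{-2/3}/40,&d\ge3.\end{cases}
$$

*Proof.* Write $\ell=\ell_B$, which is convex. By (3.4), each $\partial_i\ell$ takes values in $[0,1]$, is homogeneous of degree zero, and is nonincreasing in $x_j$ for $j\ne i$.

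If $F$ is the form of degree $n$ extending $B$, then on $\Delta$ we have $\partial_1\ell=\partial_1F-(n-1)F\in\mathcal P_n$. If $B\in\mathcal A_n^+$, then (4.1) and Lemma 2.2(ii) show that this polynomial has the form required in Lemma 2.1(ii). In both cases, Lemma 2.1 gives
$$
|\partial_1\ell(x)-\partial_1\ell(x')|\le\Lambda\,\rho(x/|x|,\,x'/|x'|). \tag{5.1}
$$

Put $\delta=\|B-A^*\|>0$ and $u=20\delta$. Since $\Lambda\ge1$, we may assume that $u\le1/2$. We omit trailing zero coordinates. Convexity and the bound $|\ell(x)-\ell_{A^*}(x)|\le\delta|x|$ give
$$
u\,\partial_1\ell(1-u,1)\le\ell(1,1)-\ell(1-u,1)\le4\delta .
$$
Together with the symmetric argument, this yields
$$
\partial_1\ell(1-u,1)\le1/5,\qquad\partial_2\ell(1,1-u)\le1/5. \tag{5.2}
$$

Suppose that $d\ge3$, and take $x=(u(1-u),u,1)$ and $x'=(u,u(1-u),1)$. Then $1\le|x|=|x'|\le2$. By (5.2), homogeneity and monotonicity in the third variable,
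$$
\partial_1\ell(x)\le1/5,\qquad\partial_2\ell(x')\le1/5 .
$$
Euler's identity gives
$$
1+u-2\delta\le\ell(x')=\sum_ix_i'\,\partial_i\ell(x')\le u\,\partial_1\ell(x')+u/5+1,
$$
so $\partial_1\ell(x')\ge7/10$. The distance $\rho$ in (5.1) is at most $\sqrt{2u}\,(1-\sqrt{1-u})\le\sqrt2\,u^{3/2}$. Hence $1/2\le\sqrt2\,\Lambda u^{3/2}$, that is, $u\ge\Lambda^{-2/3}/2$.

If $d=2$, take $x=(1-u,1)$ and $x'=(1,1-u)$. Euler's identity gives $\partial_1\ell(x')\ge1-2\delta-1/5\ge7/10$. Now $\rho\le\sqrt2\,u$, and (5.1) yields $1/2\le\sqrt2\,\Lambda u$. ∎

### 5.2. Upper bounds

It is enough to approximate one atom of the spectral measure at a time. For $w\in[0,1]^d$, write $V_w(t)=\max_it_iw_i$. We shall repeatedly use the bound $|V_w(t)-V_v(t)|\le\sum_it_i|w_i-v_i|$.

**Lemma 5.3.** *Let $\mathcal K\subset\mathcal K_m$ be a convex cone and let $\delta>0$. Suppose that for each $w\in\Delta$ there is $h_w\in\mathcal K$ with $\|L_{h_w}-V_w\|\le\delta$. Then for each $A\in\mathcal A$ there is $h\in\mathcal K\cap\mathcal H_m$ with $\|A_h-A\|\le8d\delta$.*

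*Proof.* The spectral measure $H$ of $A$ has mass $d$. Partition $\Delta$ into finitely many Borel sets $D$ of diameter at most $\delta$, and choose $w(D)\in D$. Then $g=\sum_DH(D)h_{w(D)}$ lies in $\mathcal K$ and satisfies $\|L_g-A\|\le\eta$, where $\eta=2d\delta$.

Evaluating at the vertices gives $|M_i(g)-1|\le\eta$. For $h=g/(1+\eta)$, we obtain $0\le1-M_i(h)\le2\eta$ and $\|L_h-A\|\le2\eta$. By (3.1), $\|A_h-A\|\le4\eta$. ∎

The next lemma adapts Jackson's kernel [5, Chapter 7] to the simplex. Its proof is in the Appendix.

**Lemma 5.4.** *Let $N$ be odd, and let $p\in\Delta$ satisfy $\min_ip_i\ge N^{-2}$. There is a probability density $h\in\mathcal K^L_{(d-1)(d+2)N}$ such that a random vector $Y$ with density $h$ satisfies*
$$
(\mathrm E|Y_i-p_i|^d)^{1/d}\le C\sqrt{p_i}/N,\qquad i=1,\dots,d .
$$

*Proof of Theorem 5.1.* The lower bounds follow from Proposition 5.2. For the upper bounds, we may assume that $n$ is large. We fix $w\in\Delta$ and verify the hypothesis of Lemma 5.3 for the cones $\mathcal K^L_{n-d}$ and $\mathcal K^+_{n-d}$. The bound for the full model then follows from $\mathcal A_n^L\subset\mathcal A_n$.

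*The Lukács submodel.* Let $N$ be the largest odd integer with $(d-1)(d+2)N\le n-d$, so that $N\asymp n$.

If $d=2$, apply Lemma 5.4 at a point $p$ whose coordinates are at least $N^{-2}$ and are within $N^{-2}$ of those of $(w_2,w_1)$. Then $L_h(t)=\mathrm E(t_1Y_2\vee t_2Y_1)$ is within $C/N$ of $V_w(t)$.

If $d\ge3$, put
$$
\epsilon=N^{-2/3},\qquad v_i=w_i\vee\epsilon,\qquad p_i=\frac{1/v_i}{\sum_j1/v_j}.
$$
Then $p_i\ge\epsilon/d\ge N^{-2}$, and there is $\lambda>0$ with $v_i=\lambda\Pi_i(p)$ for all $i$. With $h$ and $Y$ as in Lemma 5.4,
$$
L_{\lambda h}(t)=\mathrm E\max_i\Big\{t_iv_i\prod_{j\ne i}\frac{Y_j}{p_j}\Big\}.
$$
The $L^d$ norm of $Y_j/p_j-1$ is at most $C/(N\sqrt{p_j})\le C\epsilon$. Expanding the product and using Hölder's inequality, we get
$$
\mathrm E\Big|\prod_{j\ne i}\frac{Y_j}{p_j}-1\Big|\le(1+C\epsilon)^{d-1}-1 .
$$
Since $v_i\le1$ and $\|V_v-V_w\|\le\epsilon$, it follows that $\|L_{\lambda h}-V_w\|\le C\epsilon$.

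*The polytopal submodel.* For $d=2$, the Bernstein approximation of $A$ belongs to $\mathcal A_n^+$ and is within $1/(2\sqrt n)$ of $A$, see the proof of Theorem 5.1 in [7].

For $d\ge3$, put
$$
\epsilon=n^{-1/3},\qquad v_i=w_i\vee\epsilon,\qquad\lambda=\frac{n\epsilon}{2d},\qquad\alpha_i=\lceil\lambda/v_i\rceil .
$$
Then $\alpha_i\ge\lambda$ and $|\alpha|\le n/2+d\le n$. By (3.3) and the nesting of the cones $\mathcal K_m^+$, we have $\lambda R_\alpha=L_h$ for some $h\in\mathcal K^+_{n-d}$.

The variable $\lambda/G_i$ has mean $\lambda/\alpha_i$, which is within $1/\lambda$ of $v_i$. Its variance is $\lambda^2/\{\alpha_i^2(\alpha_i-1)\}\le1/(\lambda-1)$. Therefore
$$
\|\lambda R_\alpha-V_w\|\le\epsilon+\max_i\mathrm E|\lambda/G_i-v_i|\le\epsilon+\lambda^{-1}+(\lambda-1)^{-1/2}\le Cn^{-1/3}.\qquad∎
$$

## 6. Concluding remarks and comments

### Convexity versus validity

For $d\ge3$, being a Pickands function imposes linear *equations* on the coefficients of a polynomial, beyond $A(e_i)=1$. When $d=n=7$, for instance, the polynomials with $A(e_i)=1$ form an affine space of dimension $1709$, while the Pickands functions among them form a segment. Shape inequalities such as those of [12] do not enforce these equations. Working with $h$ enforces them automatically.

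Validity also has a cost in modelling. By Corollary 3.4(ii), a polynomial model in which one pair of variables is independent has all its variables independent. Other independence patterns can be reached only in the limit.

### The three models

Every nonnegative polynomial on $\Delta$ has a positive multiple in some $\mathcal H_m$. Any membership test for the full model therefore includes a test of nonnegativity on the simplex. For $m=2$, this is the problem of recognizing copositive matrices.

The two submodels avoid this problem. The polytope is identifiable and has linear constraints, but its approximation exponent is half the optimal one. The Lukács submodel has convex quadratic constraints and attains the optimal order. We have not studied estimation in these models, nor the dependence on $d$ of the constants in the upper bounds.

## Appendix

**Proof of Lemma 3.6.** Identify $\mathcal K_m$ with the cone of forms of degree $m$ that are nonnegative on the orthant. Suppose that this cone is the image of $\theta\mapsto h_\theta$, where $h_\theta(x)=\theta^\top W(x)\theta$ and $W$ is a symmetric matrix of forms. For $x\ge0$, the matrix $W(x)$ is positive semidefinite, so $h_\theta(x)=0$ if and only if $W(x)\theta=0$.

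Setting $x_d=0$ gives such a representation for $(d-1,m)$. Next, the $\theta$ for which $h_\theta$ vanishes on the facet $x_1=0$ form a linear subspace. On this subspace, $h_\theta/x_1$ gives a representation for $(d,m-1)$. It therefore suffices to exclude $(d,m)=(3,3)$ and $(5,2)$.

After restricting $\theta$ to the orthogonal complement of the common kernel of the $W(x)$, we may assume that $h_\theta=0$ only for $\theta=0$. Let $v_1(\tau),\dots,v_r(\tau)$ be points of the orthant depending affinely on $\tau>0$. A nonzero member of $\mathcal K_m$ vanishes at all of them if and only if
$$
\det\sum_{j=1}^rW(v_j(\tau))=0 .
$$
This determinant is a polynomial in $\tau$. Hence, if such a member exists for all $\tau$ in a nonempty open interval, then one exists for every $\tau>0$. We contradict this in both cases.

*The case $(3,3)$.* Take the points $(1,1,0)$, $(1,0,1)$, $(0,1,1)$ and $(\tau,1,1)$, and consider the cubics
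$$
f=a\,x(x-y-z)^2+b\{y(y-x-z)^2+z(z-x-y)^2\}-c\,xyz. \tag{A.1}
$$
They vanish at the first three points. For $0<\tau<2$, choose $(a,b,c)=(1,\,2-\tau,\,4-\tau^2)$; the value $\tau=1$ gives Schur's cubic. Direct expansion shows that
$$
f(x,1+u,1-u)=(1-u^2)\,x(x-\tau)^2+u^2(x-2)^2(x+4-2\tau).
$$
This is nonnegative for $x\ge0$ and $|u|\le1$. By homogeneity and continuity, $f\in\mathcal K_3$. Also $f(\tau,1,1)=0$.

Now suppose that a nonzero $f\in\mathcal K_3$ vanishes at the four points with $\tau=3$. By symmetrizing, we may assume that $f$ is symmetric in $y$ and $z$. Put $a=f(e_1)\ge0$ and $b=f(e_2)\ge0$. Nonnegativity forces a double zero on each edge; for example, $f(x,y,0)=(x-y)^2(ax+by)$. This determines $f$ up to a multiple of $xyz$, so $f$ has the form (A.1). Then
$$
f(x,1,1)=x\{ax^2-(4a-2b)x+4a-c\}.
$$
The expression in braces and its derivative vanish at $x=3$. The derivative gives $a+b=0$. Thus $a=b=0$, and then $c=0$, a contradiction.

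*The case $(5,2)$.* With indices modulo 5, take the five points $e_{j-1}+\tau e_j+e_{j+1}$. The form
$$
f=\sum_jx_j^2-\tau\sum_jx_jx_{j+1}+(\tau^2-2)\sum_jx_jx_{j+2}
$$
vanishes at all of them. For $\tau=2\cos\vartheta$ with $0<\vartheta<\pi/6$, it is one of the copositive forms of Hildebrand [9]. We verify its nonnegativity directly. When $x\ge0$ and $x_5=0$,
$$
f=\Big|\sum_{j=1}^4(-1)^jx_j\mathrm e^{\mathrm ij\vartheta}\Big|^2+2(\cos2\vartheta+\cos3\vartheta)\,x_1x_4\ge0 .
$$
By cyclic symmetry, $f\ge0$ on the boundary of the orthant. A negative minimum of $f$ on the nonnegative part of the unit sphere would thus be an eigenvalue of the matrix of $f$ with a strictly positive eigenvector. Such a vector is not orthogonal to the eigenvector $\mathbf 1$, whose eigenvalue is $\tau^2-\tau-1>0$. Hence $f\in\mathcal K_2$.

Now suppose that a nonzero $f\in\mathcal K_2$ vanishes at the five points with $\tau=3$. By averaging over cyclic shifts, we may write
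$$
f=a\sum_jx_j^2+b\sum_jx_jx_{j+1}+c\sum_jx_jx_{j+2},\qquad a\ge0 .
$$
The polynomial $f(1,x,1,0,0)=ax^2+2bx+2a+c$ and its derivative vanish at $x=3$, so $b=-3a$. Then $0\le f(1,1,0,0,0)=-a$. Thus $a=b=c=0$, a contradiction. ∎

**Proof of Lemma 5.4.** Since $N$ is odd, $\phi(z)=\sin(N\arcsin z)/(Nz)$ is a polynomial of degree $N-1$. It satisfies
$$
|\phi(z)|\le1\wedge\frac1{N|z|}\quad\text{for }|z|\le1,\qquad\phi(z)\ge\frac2\pi\quad\text{for }|z|\le\frac1N .
$$
For $a\in[N^{-2},1]$, write $f_a(z)=\phi\{(z-\sqrt a)/2\}^{d+2}=P(z^2)+zQ(z^2)$, and set
$$
k_a(u)=f_a(\sqrt u)^2+f_a(-\sqrt u)^2=2P(u)^2+2uQ(u)^2,\qquad u\in[0,1]. \tag{A.2}
$$
Both terms on the right have degree at most $(d+2)N$.

Substitute $\sqrt u=\sqrt a+\zeta/N$. The bounds on $\phi$ give $k_a(u)\le C(1+|\zeta|)^{-2d-4}$, and also $k_a(u)\ge1/C$ when $|\zeta|\le1$. Since $1/N\le\sqrt a$,
$$
|u-a|\le\frac{\sqrt a}N(1+|\zeta|)^2,\qquad\frac{\mathrm du}{\mathrm d\zeta}\le\frac{2\sqrt a}N(1+|\zeta|).
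$$
Consequently,
$$
\int_0^1|u-a|^rk_a(u)\,\mathrm du\le C(\sqrt a/N)^{r+1},\qquad r\in\{0,d\}. \tag{A.3}
$$

Relabel the coordinates so that $p_d\ge1/d$. Put $h(y)=Z^{-1}\prod_{i<d}k_{p_i}(y_i)$, where $Z$ is the integral of the product over $\Delta$. By (A.2), $h\in\mathcal K^L_{(d-1)(d+2)N}$.

The box defined by $\sqrt{p_i}-1/N\le\sqrt{y_i}\le\sqrt{p_i}$ for $i<d$ lies in the simplex, and its sides have lengths at least $\sqrt{p_i}/N$. Thus
$$
Z\ge C^{-1}\prod_{i<d}\frac{\sqrt{p_i}}N .
$$
Enlarging the domain of integration to $[0,1]^{d-1}$ and using (A.3), we get $\mathrm E|Y_i-p_i|^d\le C(\sqrt{p_i}/N)^d$ for $i<d$. Finally, $|Y_d-p_d|\le\sum_{i<d}|Y_i-p_i|$ has $L^d$ norm at most $C/N$. This is the required bound for $i=d$, because $p_d\ge1/d$. ∎
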